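\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Observation estimate for kinetic transport equations\\
under a sharp condition on the mean free path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the neutron transport equation and a Fokker-Planck model in a
bounded domain with absorbing boundary. We bound the velocity average of the
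initial data by the velocity average of the solution, observed at one time on
an open subset. Bardos and Phung obtained such an estimate when the mean free
path $\epsilon$ is exponentially small in terms of the frequency of the data
and of the inverse of the time. We replace this requirement by a polynomial
one, whose order is optimal, and we allow $L^{2}$ data and a Lipschitz
opacity. The main tool is a spectral inequality of Lebeau-Robbiano type for
the kinetic operator itself, uniform up to eigenvalues of order
$\epsilon^{-2}$.
\end{abstract}

\section{Introduction}

We ask how much one local measurement of the density tells about the initial
data of a linear kinetic equation in the diffusive scaling. Throughout,
$\Omega\subset\mathbb{R}^{d}$, $d\geq2$, is a bounded connected open set of
class $C^{2}$ with outward unit normal $\vec n$, and
$\Gamma_{\pm}=\{(x,v)\in\partial\Omega\times\Sp;\ \pm v\cdot\vec n>0\}$. The
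equation is
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
\partial_{t}f+\dfrac{1}{\epsilon}v\cdot\nabla f+\dfrac{a}{\epsilon^{2}}Sf=0
& \quad\text{in }\Omega\times\Sp\times(0,+\infty),\\[2mm]
f=0 & \quad\text{on }\Gamma_{-}\times(0,+\infty),\\[1mm]
f(\cdot,\cdot,0)=f_{0}\in L^{2}(\Omega\times\Sp). &
\end{array}
\right.
\end{equation}
Here $\nabla=\nabla_{x}$, $\epsilon\in(0,1]$, and the opacity $a$ is a positive
Lipschitz function on $\overline\Omega$. The measure $dv$ on $\Sp$ has mass
one, and $\av f=\int f\,dv$. We treat two scattering operators together:
\begin{itemize}
\item neutron scattering, $Sf=f-\av f$;
\item Fokker-Planck scattering, $Sf=-\frac{1}{d-1}\Delta_{\Sp}f$.
\end{itemize}
Both are self-adjoint on $L^{2}(\Sp)$ and commute with the orthogonal group.
Their kernel consists of the constants, the rest of their spectrum lies in
$[1,+\infty)$, and $Sv_{i}=v_{i}$.

Fix a nonempty open set $\omega\subset\Omega$ and a time $T>0$. The measurement
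is the restriction of $\av f(\cdot,T)$ to $\omega$. As $\epsilon\to0$, the
average $\av f$ tends to a solution of a diffusion equation (see \cite{BSS}),
for which such a measurement determines the initial data. Bardos and Phung
\cite{BP} used this approximation to prove that, if
$a\in C^{2}(\overline\Omega)$ and $f_{0}\in L^{2p}$ with $p>2$, then
\begin{equation}\label{BP}
\Big(1-\epsilon^{\frac1{2p}}\big(1+T^{\frac{p-1}{2p}}C_{p}\big)\M_{p}\,
e^{c(1+\frac1T+T\F)}\Big)\|\av{f_{0}}\|_{L^{2}(\Omega)}
\leq e^{c(1+\frac1T+T\F)}\|\av f(\cdot,T)\|_{L^{2}(\omega)},
\end{equation}
where $\M_{p}=\|f_{0}\|_{L^{2p}}/\|\av{f_{0}}\|_{L^{2}}$ and $\F$ is the
frequency defined in (\ref{MF}) below. Two comments motivate our work.
\begin{itemize}
\item The estimate (\ref{BP}) is void unless
$\epsilon<\M_{p}^{-2p}e^{-2pc(1+1/T+T\F)}$. A better rate in the diffusion
approximation (on this subject see \cite{ES}, \cite{O}, \cite{OW}) would not
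remove the exponential, because a power of $\epsilon$ would still be compared
with a signal of size $e^{-c(1/T+T\F)}$.
\item The natural obstructions are much milder. Particles have speed
$1/\epsilon$, so $T$ should be large compared with $\epsilon$. The wavelength
$\F^{-1/2}$ should also be large compared with $\epsilon$.
\end{itemize}

For the heat equation, observation at one time follows from the spectral
inequality for sums of eigenfunctions (see \cite{LR}, \cite{LZ}, \cite{JL} and
\cite{AEWZ}). Boyer, Hubert and Le Rousseau \cite{BHL} proved this inequality
for finite differences of mesh $h$, for eigenvalues up to $ch^{-2}$. Their
result is the model for our Proposition \ref{spectral}. Unique continuation
above a small scale is also known in periodic homogenization \cite{KZ},
\cite{AKS}. On the kinetic side, Bal and Jollivet \cite{BJ} showed that unique
continuation fails for stationary transport at fixed $\epsilon$, and the
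instability of the recovery of coefficients in the diffusive regime is studied
in \cite{DFRV}, \cite{Ba}. For the problem considered here we know of no result
beyond (\ref{BP}).

As in \cite{BP}, data with $\av{f_{0}}\neq0$ are described by two numbers, the
first of which now involves only $L^{2}$ norms:
\begin{equation}\label{MF}
\M:=\frac{\|f_{0}\|_{L^{2}(\Omega\times\Sp)}}{\|\av{f_{0}}\|_{L^{2}(\Omega)}}
\qquad\text{and}\qquad
\F:=\frac{\|\av{f_{0}}\|_{L^{2}(\Omega)}^{2}}{\|\av{f_{0}}\|_{H^{-1}(\Omega)}^{2}}.
\end{equation}
The norm of $H^{-1}(\Omega)$ is dual to the norm $\|\nabla w\|_{L^{2}}$ of
$H_{0}^{1}(\Omega)$. Thus $\M\geq1$, and $\F$ is at least the first Dirichlet
eigenvalue of $-\Delta$. From now on, $c$ and $C$ denote positive constants
which depend only on $(\Omega,\omega,d,a)$ and may change from line to line.

\begin{thm}\label{main}
There is $C>0$ such that, for any $\epsilon\in(0,1]$, any $T>0$ and any
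$f_{0}\in L^{2}(\Omega\times\Sp)$ with $\av{f_{0}}\neq0$, the solution of
(\ref{eq}) satisfies
\[
\Big(1-C\epsilon\Big(\frac1T+\M\sqrt{\F}\Big)\Big)\|\av{f_{0}}\|_{L^{2}(\Omega)}
\leq e^{C(\frac1T+T\F)}\,\|\av f(\cdot,T)\|_{L^{2}(\omega)}.
\]
\end{thm}

Since $\M\leq C\M_{p}$ and $2\sqrt\F\leq1/T+T\F$, this contains (\ref{BP}). Since
$\M\sqrt\F=\|f_{0}\|_{L^{2}}/\|\av{f_{0}}\|_{H^{-1}}$, it also gives the following
unique continuation statement, with no sign or frequency assumption.

\begin{cor}
There is $C>0$ such that, if $T\geq C\epsilon$ and $\av f(\cdot,T)=0$ on $\omega$,
then $\|\av{f_{0}}\|_{H^{-1}(\Omega)}\leq C\epsilon\|f_{0}\|_{L^{2}(\Omega\times\Sp)}$.
\end{cor}

Our second result shows that each term in Theorem \ref{main} has the right order.

\begin{thm}\label{sharp}
There are $c,C>0$ with the following properties.
\begin{description}
\item[$i)$] If $\Omega\not\subset\overline\omega$, there is a nonzero
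$f_{0}=f_{0}(x)\geq0$ such that, for all $\epsilon$ and $T$,
$\|f(T)\|_{L^{2}(\omega\times\Sp)}\leq e^{-c/T}\|f_{0}\|_{L^{2}}$. Moreover
$f(T)=0$ on $\omega\times\Sp$ when $T\leq c\epsilon$.
\item[$ii)$] For every $\epsilon$ and every nonzero $\rho_{0}\in L^{2}(\Omega)$,
there is $f_{0}$ with $\av{f_{0}}=\rho_{0}$ such that
\[
\epsilon\M\sqrt\F\leq C(1+\epsilon\sqrt\F)\quad\text{and}\quad
\|f(T)\|_{L^{2}(\Omega\times\Sp)}\leq\frac C\epsilon\,e^{-cT/\epsilon^{2}}\|\rho_{0}\|_{L^{2}}
\ \text{ for all }T>0.
\]
\item[$iii)$] If $\mu$ is a Dirichlet eigenvalue of $-\Delta$ and
$\epsilon^{2}\mu\leq c$, there is $f_{0}$ with $\M\leq2$ and $c\mu\leq\F\leq C\mu$
such that $\|f(T)\|_{L^{2}(\Omega\times\Sp)}\leq e^{-cT\F}\|f_{0}\|_{L^{2}}$ for
all $T>0$.
\end{description}
\end{thm}

By $i)$ and $iii)$, both terms of the exponent are needed. By $i)$, $\epsilon/T$
has to be small. Letting $\epsilon\to0$ in $ii)$ with $T$ and $\rho_{0}$ fixed, one
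sees that no observation estimate with a constant depending only on $(T,\F)$
holds if $\epsilon\M\sqrt\F$ is merely bounded instead of small. The observation
in $ii)$ is exponentially small. We do not decide whether it can vanish exactly
when $T\gg\epsilon$, and we make no claim about frequencies $\F\gg\epsilon^{-2}$.

Here is the plan. Section 2 derives Theorem \ref{main} from two propositions on
the slow modes, that is, the eigenfunctions of the kinetic operator with
eigenvalue at most $c\epsilon^{-2}$. The first one describes these modes and is
proved in Section 3. The second one is the spectral inequality and is proved in
Section 4. Section 5 contains the proof of Theorem \ref{sharp}. The functional
setting is justified in an appendix.

\section{Proof of main Theorem \ref{main}}

Functions are complex valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
scalar product and the norm of $\Hi=L^{2}(\Omega\times\Sp)$, which contains
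$L^{2}(\Omega)$ isometrically, and $\|\cdot\|_{\omega}$ for the same norm with $x$
restricted to $\omega$. The solution of (\ref{eq}) is $f(t)=e^{-tL}f_{0}$, where
$L=\epsilon^{-1}v\cdot\nabla+\epsilon^{-2}aS$ carries the absorbing boundary
condition. Put
\[
u^{\perp}=u-\av u,\qquad Ju(x,v)=u(x,-v),\qquad[u,w]=(u,Jw).
\]
The operator $L$ is symmetric for the indefinite Hermitian form $[\cdot,\cdot]$.
On the slow modes this form turns out to be a scalar product.

\begin{prop}\label{slow}
There are $c_{0}\geq c_{1}>0$ such that the following holds for all
$\epsilon\in(0,1]$, with $\Lambda_{0}=c_{0}\epsilon^{-2}$.
\begin{description}
\item[$i)$] The spectrum of $L$ in $\{\re z\leq\Lambda_{0}\}$ is a finite set of real
semisimple eigenvalues of finite multiplicity,
$c\leq\lambda_{1}\leq\lambda_{2}\leq\cdots$. For $0\leq\Lambda\leq\Lambda_{0}$, we
denote by $P_{\Lambda}$ the Riesz projection for the eigenvalues
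$\lambda_{j}\leq\Lambda$ and by $E_{\Lambda}$ its range. We set $P=P_{\Lambda_{0}}$
and $E=E_{\Lambda_{0}}$.
\item[$ii)$] One has $\frac12\|\phi\|^{2}\leq[\phi,\phi]\leq\|\phi\|^{2}$ on $E$. This
space has a $[\cdot,\cdot]$-orthonormal basis of eigenfunctions $\phi_{j}$.
Moreover $P_{\Lambda}g=\sum_{\lambda_{j}\leq\Lambda}[g,\phi_{j}]\phi_{j}$ and
$\|P_{\Lambda}\|\leq2$.
\item[$iii)$] $\|e^{-tL}(1-P)\|\leq Ce^{-c_{1}t/\epsilon^{2}}$ for all $t\geq0$.
\item[$iv)$] Let $|\phi|_{s}^{2}=\sum_{j}\lambda_{j}^{s}|[\phi,\phi_{j}]|^{2}$ for
$\phi\in E$. Then, for all $g\in\Hi$,
\[
|Pg|_{-1}\leq C\|\av g\|_{H^{-1}}+C\epsilon\|g\|
\qquad\text{and}\qquad
\|\av g\|_{H^{-1}}\leq C|Pg|_{-1}+C\epsilon\|g\|.
\]
\end{description}
\end{prop}

\begin{prop}\label{spectral}
There is $c_{2}\in(0,c_{1}]$ such that, for all $\epsilon\in(0,1]$ and
$0\leq\Lambda\leq c_{2}\epsilon^{-2}$,
\[
\|\phi\|\leq e^{C\sqrt\Lambda}\,\|\av\phi\|_{\omega}\qquad\text{for every }\phi\in E_{\Lambda}.
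\]
\end{prop}

A first consequence is a kinetic version of the interpolation inequality which
is proved in \cite{BP} for the diffusion equation.

\begin{cor}
For all $\epsilon\in(0,1]$, $T>0$ and $f_{0}\in\Hi$,
\[
\|f(T)\|\leq Ce^{C/T}\Big(\|\av f(T)\|_{\omega}^{1/2}\|f_{0}\|^{1/2}
+e^{-cT/\epsilon^{2}}\|f_{0}\|\Big).
\]
\end{cor}

\noindent\emph{Proof.} Let $0\leq\Lambda\leq c_{2}\epsilon^{-2}$. By Proposition
\ref{slow}, $\|(1-P_{\Lambda})f(T)\|\leq Ce^{-T\Lambda}\|f_{0}\|$. Proposition
\ref{spectral} applied to $P_{\Lambda}f(T)$ and Young's inequality give
\[
\|f(T)\|\leq Ce^{C/T}\big(e^{T\Lambda/2}\|\av f(T)\|_{\omega}+e^{-T\Lambda/2}\|f_{0}\|\big).
\]
Take the value of $\Lambda$ which makes the two terms equal if it is admissible,
and $\Lambda=c_{2}\epsilon^{-2}$ otherwise. \hfill$\square$

\bigskip

We turn to Theorem \ref{main}. Let $\rho_{0}=\av{f_{0}}$ and $\sigma=1/T+T\F$. It is
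enough to find a constant $\eta>0$ such that
$\|\rho_{0}\|\leq e^{C\sigma}\|\av f(T)\|_{\omega}$ whenever
$\epsilon(1/T+\M\sqrt\F)\leq\eta$. We normalize $\|\rho_{0}\|_{H^{-1}}=1$, so that
$\|\rho_{0}\|=\sqrt\F$ and $\epsilon\|f_{0}\|\leq\eta$. Set
\[
\Lambda_{1}=K_{1}\F,\qquad\Lambda_{2}=K_{2}\sigma/T=K_{2}(T^{-2}+\F).
\]
The constants $K_{1}\leq K_{2}$ and $\eta$ are chosen in this order. As
$\epsilon^{2}\Lambda_{2}\leq K_{2}\eta^{2}$, we may assume
$\Lambda_{1}\leq\Lambda_{2}\leq c_{2}\epsilon^{-2}$.

We first bound the low modes from below. For small $\eta$, Proposition
\ref{slow} $iv)$ gives $c\leq|Pf_{0}|_{-1}\leq C$ and
$|Pf_{0}^{\perp}|_{-1}\leq C\eta$. Hence
\[
|(P-P_{\Lambda_{1}})f_{0}|_{-1}\leq\Lambda_{1}^{-1/2}|P\rho_{0}|_{0}+C\eta\leq2K_{1}^{-1/2}+C\eta .
\]
For $K_{1}$ large and $\eta$ small, it follows that
\begin{equation}\label{low}
|P_{\Lambda_{1}}f_{0}|_{0}\geq c|P_{\Lambda_{1}}f_{0}|_{-1}\geq c,
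\end{equation}
and so $\|P_{\Lambda_{2}}f(T)\|\geq|P_{\Lambda_{1}}f(T)|_{0}\geq ce^{-K_{1}\sigma}$.

Next we bound the other modes from above. Using
$\sqrt\lambda\,e^{-T\lambda/2}\leq T^{-1/2}$, we get
\[
\|(1-P_{\Lambda_{2}})f(T)\|\leq C|Pf_{0}|_{-1}\sup_{\lambda\geq\Lambda_{2}}\sqrt\lambda\,e^{-T\lambda}
+\frac C\epsilon e^{-c_{1}T/\epsilon^{2}}\leq CT^{-1/2}e^{-K_{2}\sigma/2}.
\]
Since $1/T\leq\sigma$, Proposition \ref{spectral} applied to $P_{\Lambda_{2}}f(T)$ yields
\[
ce^{-K_{1}\sigma}\leq e^{C\sqrt{K_{2}}\,\sigma}
\Big(\|\av f(T)\|_{\omega}+C\sqrt\sigma\,e^{-K_{2}\sigma/2}\Big).
\]
Now $\sigma\geq2\sqrt\F\geq c$, so the last term is absorbed by the left side for a
large constant $K_{2}$. Thus $1\leq e^{C\sigma}\|\av f(T)\|_{\omega}$. Since
$\|\rho_{0}\|=\sqrt\F\leq\sigma$, the theorem is proved.

\section{Estimates for the slow modes}

Let $\|u\|_{+}^{2}=\int_{\Gamma_{+}}|u|^{2}\,v\cdot\vec n$. The domain $D(L)$ is the
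set of $u\in\Hi$ with $S^{1/2}u\in\Hi$ for which there are $Lu\in\Hi$ and a trace on
$\Gamma_{+}$ with $\|u\|_{+}<\infty$ such that
\begin{equation}\label{weak}
\int_{\Omega\times\Sp}(Lu)\,\zeta
=\int_{\Omega\times\Sp}u\Big(-\frac1\epsilon v\cdot\nabla\zeta+\frac a{\epsilon^{2}}S\zeta\Big)
+\frac1\epsilon\int_{\Gamma_{+}}u\,\zeta\;v\cdot\vec n
\end{equation}
for all $\zeta\in H^{1}(\Omega;D(S))$. The operator $L$ is m-accretive,
$L^{*}=JLJ$, and
\begin{equation}\label{energy}
\En(u)^{2}:=\epsilon^{-2}\|u^{\perp}\|^{2}+\epsilon^{-1}\|u\|_{+}^{2}\leq C\re(Lu,u)
\end{equation}
(see the Appendix). We record three consequences for $u\in D(L)$. Taking
$\zeta\in H_{0}^{1}(\Omega)$ in (\ref{weak}) gives
\begin{equation}\label{flux}
\|\av{Lu}\|_{H^{-1}}\leq\epsilon^{-1}\|u^{\perp}\|.
\end{equation}
Since $J$ fixes $\av u$,
\begin{equation}\label{krein}
\|u\|^{2}\leq[u,u]+2\|u^{\perp}\|^{2}\leq[u,u]+C\epsilon^{2}\re(Lu,u).
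\end{equation}
Finally, let $W(x)>0$ be Lipschitz with $|\nabla W|\leq\kappa W$. Then $Wu\in D(L)$ and
\begin{equation}\label{weighted}
L(Wu)=WLu+\frac1\epsilon(v\cdot\nabla W)u,\qquad
\En(Wu)^{2}\leq C\re(WLu,Wu)+C\kappa^{2}\|Wu\|^{2}.
\end{equation}
Indeed $|\av{v|u|^{2}}|\leq2\av{|u|^{2}}^{1/2}\av{|u^{\perp}|^{2}}^{1/2}$, so the
term with $\nabla W$ contributes at most $2\kappa\|Wu\|\En(Wu)$ to $\re(L(Wu),Wu)$.

The next lemma says that a function of finite energy is close to
$H_{0}^{1}(\Omega)$. As in the moment method of \cite{BP}, the equation is tested
against $v\cdot\nabla\overline w$, where $w$ solves an elliptic problem.

\begin{lem}\label{macro}
For $u\in D(L)$, let $w\in H_{0}^{1}(\Omega)$ solve $w-\epsilon^{2}\Delta w=\av u$. Then
\[
\|\nabla w\|+\epsilon^{-1}\|u-w\|\leq C\big(\En(u)+\epsilon\|Lu\|\big).
\]
\end{lem}

\noindent\emph{Proof.} Put
$X^{2}=-(\av u,\Delta w)=\|\nabla w\|^{2}+\epsilon^{2}\|\Delta w\|^{2}$. Elliptic
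regularity gives $\|w\|_{H^{2}}\leq CX/\epsilon$. Hence
$\|\nabla w\|_{L^{2}(\partial\Omega)}^{2}\leq C\|\nabla w\|\|w\|_{H^{2}}\leq CX^{2}/\epsilon$.
Take $\zeta=v\cdot\nabla\overline w$ in (\ref{weak}). As $S\zeta=\zeta$, $\av\zeta=0$ and
$\av{v\cdot\nabla\zeta}=\Delta\overline w/d$, we find
\[
\frac{X^{2}}d=\int u^{\perp}v\cdot\nabla\zeta-\frac1\epsilon\int au^{\perp}\zeta
-\int_{\Gamma_{+}}u\,\zeta\;v\cdot\vec n+\epsilon\int(Lu)\zeta
\leq C\big(\En(u)+\epsilon\|Lu\|\big)X.
\]
It remains to note that $\|u-w\|\leq\|u^{\perp}\|+\epsilon X$. \hfill$\square$

\bigskip

We now prove Proposition \ref{slow}. In the first three steps the constants $C$
do not depend on $c_{0}\leq1$, which is decreased finitely many times.

\medskip

\noindent\emph{Step 1: the spectrum.} Let $\re z\leq\Lambda_{0}$ and $(L-z)u=g$. For
small $c_{0}$, (\ref{krein}) gives
\begin{equation}\label{pos}
\tfrac12\|u\|^{2}\leq[u,u]+C\epsilon^{2}\|g\|\|u\|.
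\end{equation}
Since $[Lu,u]$ is real, $|\im z|\,|[u,u]|\leq\|g\|\|u\|$. The same estimates hold for
$L^{*}=JLJ$. Therefore $L-z$ is invertible when $\im z\neq0$, and
\begin{equation}\label{res}
\|(L-z)^{-1}\|\leq C\big(|\im z|^{-1}+\epsilon^{2}\big).
\end{equation}
Next, Lemma \ref{macro} and (\ref{energy}) give $\|u\|\leq2\|w\|+C\epsilon^{2}\|Lu\|$.
For small $c_{0}$ and $|z|\leq\Lambda_{0}$, we obtain
\[
\|u\|\leq4\|w\|+C\epsilon^{2}\|(L-z)u\|.
\]
The map $u\mapsto w$ is compact on $\Hi$. So $L-z$ is semi-Fredholm on the disc
$|z|\leq\Lambda_{0}$, and it is invertible there off $[0,\Lambda_{0}]$. By analytic
Fredholm theory, the spectrum in the disc consists of finitely many poles of
finite rank of the resolvent. They are simple by (\ref{res}). For an
eigenfunction $u$ with eigenvalue $\lambda$, Poincar\'e's inequality and Lemma
\ref{macro} give $\|u\|\leq C\|\nabla w\|\leq C\sqrt\lambda\|u\|$. This proves $i)$.

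\medskip

\noindent\emph{Step 2: the scalar product.} As $L^{*}=JLJ$ and the eigenvalues are
real, the Riesz projections are symmetric for $[\cdot,\cdot]$ and distinct
eigenspaces are $[\cdot,\cdot]$-orthogonal. The form is positive definite on each
eigenspace by (\ref{pos}), hence on $E$. Let $m$ be the maximum of
$\|\phi\|^{2}/[\phi,\phi]$ on $E\setminus\{0\}$. Then
$\|L\phi\|\|\phi\|\leq m\Lambda_{0}[\phi,\phi]$, and (\ref{krein}) gives
$m\leq1+Cc_{0}m$. So $m\leq2$ for small $c_{0}$. Finally
$\|P_{\Lambda}g\|^{2}\leq2[g,P_{\Lambda}g]$ shows that $\|P_{\Lambda}\|\leq2$. This proves $ii)$.

\medskip

\noindent\emph{Step 3: the energy of slow modes.} For $\phi\in E$ we have
$\epsilon\|L\phi\|\leq\sqrt{2c_{0}}\,|\phi|_{1}$ and
$(L\phi,\phi)=|\phi|_{1}^{2}+(L\phi,(1-J)\phi^{\perp})$. Thus
$\En(\phi)^{2}\leq C|\phi|_{1}^{2}+C|\phi|_{1}\En(\phi)$. If $w$ is associated with
$\phi$ by Lemma \ref{macro}, it follows that
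\begin{equation}\label{h1}
\En(\phi)+\|\nabla w\|+\epsilon^{-1}\|\phi-w\|\leq C|\phi|_{1}.
\end{equation}
For $g\in\Hi$, the identity $[g,\phi]=(\av g,w)+[g,\phi-w]$ now gives the first
inequality of $iv)$ by duality. We apply that inequality to $g=L\phi$ and use
(\ref{flux}). The result is
$|\phi|_{1}\leq C\epsilon^{-1}\|\phi^{\perp}\|+C\sqrt{c_{0}}\,|\phi|_{1}$. We fix $c_{0}$ so
small that
\begin{equation}\label{aniso}
|\phi|_{1}\leq C\epsilon^{-1}\|\phi^{\perp}\|\qquad\text{for all }\phi\in E.
\end{equation}
This bound will serve in Section 5.

\medskip

\noindent\emph{Step 4: the fast part.} The function $R(z)=(L-z)^{-1}(1-P)$ is
holomorphic near the disc $|z|\leq\Lambda_{0}$. On the boundary circle
$|z^{2}-\Lambda_{0}^{2}|=2\Lambda_{0}|\im z|$. By (\ref{res}) and the maximum principle,
$\|(z^{2}-\Lambda_{0}^{2})R(z)\|\leq C\Lambda_{0}$ in the disc. Using (\ref{res}) outside
the disc, we get $\|R(z)\|\leq C\epsilon^{2}$ on the whole imaginary axis. Wei's form
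of the Gearhart-Pr\"uss theorem \cite[Theorem 1.3]{W} states that an m-accretive
operator $A$ on a Hilbert space satisfies $\|e^{-tA}\|\leq e^{\pi/2-t\Psi}$, where
$\Psi=\inf\{\|(A-z)u\|;\ z\in i\mathbb{R},\ u\in D(A),\ \|u\|=1\}$. Applied to the
restriction of $L$ to the range of $1-P$, it gives $iii)$.

Finally, write $L^{-1}g=L^{-1}Pg+R(0)g$. By (\ref{h1}),
$\En(L^{-1}Pg)\leq C|Pg|_{-1}$. By (\ref{energy}), $\En(R(0)g)\leq C\epsilon\|g\|$. The
second inequality of $iv)$ follows from (\ref{flux}), and Proposition \ref{slow}
is proved.

\section{Observation estimates for the slow modes}

This section proves Proposition \ref{spectral}. For the Laplacian, the classical
proof adds a variable $s$ and applies Carleman estimates to
$\partial_{s}^{2}+\Delta$. We add a discrete variable instead, the index $k$ of the
sequence $L^{k}\phi$. On this sequence $L$ acts as a weighted shift $B$.

It is well known in transport theory that, in a homogeneous medium and away
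from the boundary, the density of an eigenfunction nearly solves a Helmholtz
equation whose wave number is given by the dispersion relation (see \cite{CZ},
and \cite{EP} for the underlying perturbation argument). We prove a weighted
form of this fact for a Lipschitz opacity, with the eigenvalue replaced by $B$.
We keep the exact dispersion relation rather than its diffusive limit. This is
what allows a Carleman parameter $\tau$ as large as $c/\epsilon$.

Subsection 4.1 states three lemmas and Subsection 4.2 deduces the proposition
from them. The lemmas are proved afterwards.

\subsection{Preliminary results}

We keep the same notation for the norms of functions with values in
$\ell^{2}=\ell^{2}(\mathbb{N})$. We set $\delta(x)=\operatorname{dist}(x,\partial\Omega)$,
and $\Co(X)=X^{*}X-XX^{*}$ for a bounded operator $X$ on $\ell^{2}$.

Let $\phi\in E_{\Lambda}$ and $\tau\geq1$. By Proposition \ref{slow},
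$\|L^{k}\phi\|\leq\sqrt2\Lambda^{k}\|\phi\|$. Given numbers $r_{k}\in(0,\tau^{2}]$,
$k\geq0$, with $\liminf r_{k}>\Lambda$, define
\begin{equation}\label{lift}
U=(U_{k})_{k\geq0},\qquad U_{k}=\frac{L^{k}\phi}{r_{0}\cdots r_{k-1}},\qquad(BY)_{k}=r_{k}Y_{k+1}.
\end{equation}
Then $U$ is $\ell^{2}$-valued, $U_{0}=\phi$, and, with $r_{-1}=0$,
\[
LU=BU,\qquad\|B\|\leq\tau^{2},\qquad\Co(B)=\operatorname{diag}(r_{k-1}^{2}-r_{k}^{2}).
\]
Extend $U$ by zero outside $\Omega$ and smooth its average at the scale $\epsilon$:
\[
\varrho=G_{\epsilon}*\av U,\qquad G_{\epsilon}(x)=\epsilon^{-d}G(x/\epsilon),\qquad
G(y)=(4\pi)^{-d/2}e^{-|y|^{2}/4}.
\]
A positive function $W$ on $\overline\Omega$ is called a \emph{weight} if $\ln W$ is
$\Theta\tau$-Lipschitz, with $\Theta$ independent of $\tau$ and $\epsilon$.

The first lemma gives the equation for $\varrho$. Its constants also depend on $\Theta$.

\begin{lem}\label{reduction}
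There is a function $\nu(z)=\sum_{n\geq1}\nu_{n}z^{n}$, holomorphic near $0$ and
depending only on $S$, with $\nu_{1}=d$, such that the following holds for
$\epsilon\tau\leq c$. Let
\begin{equation}\label{V}
V(x)=\frac{a(x)^{2}}{\epsilon^{2}}\,\nu\Big(\frac{\epsilon^{2}B}{a(x)}\Big)
=\sum_{n\geq1}\nu_{n}a(x)^{2-n}\epsilon^{2n-2}B^{n}.
\end{equation}
Then $(\Delta+V)\varrho=h_{1}+h_{2}$ in $\Omega$ and, for every weight $W$,
\begin{gather}
\|W\nabla\varrho\|+\Big\|\frac{W\varrho}{\delta+\epsilon}\Big\|
+\frac1\epsilon\|W(U-\varrho)\|\leq C\tau\|WU\|,\label{rho}\\
\|Wh_{1}\|+\epsilon\|We^{c\delta/\epsilon}h_{2}\|\leq C\tau\|WU\|.\label{h}
\end{gather}
\end{lem}

\begin{cor}\label{comm}
For $\epsilon\tau\leq c$ one has $\|V\|+\|\nabla V\|\leq C\|B\|$ a.e.\ in $\Omega$.
Suppose further that $-3D\leq\Co(B)\leq3D$, where $D=\operatorname{diag}(D_{k})$ is
bounded, $D_{k}>0$ and $\frac12\leq D_{k+1}/D_{k}\leq2$. Then
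\[
-C\epsilon^{2}\tau^{2}D\leq\Co(V)-d^{2}a^{2}\Co(B)\leq C\epsilon^{2}\tau^{2}D.
\]
\end{cor}

\noindent\emph{Proof.} The first claim is read off (\ref{V}). For the norm
$|Y|_{D}=|D^{1/2}Y|$, the operators $B$ and $B^{*}$ are bounded by $\sqrt2\tau^{2}$,
and $|(\Co(B)Y,Y')|\leq3|Y|_{D}|Y'|_{D}$. The operator $B^{*m}B^{n}-B^{n}B^{*m}$ is a
sum of $mn$ products, each made of one factor $\Co(B)$ and $m+n-2$ factors $B$ or
$B^{*}$. Its quadratic form is thus bounded by
$3mn(\sqrt2\tau^{2})^{m+n-2}|Y|_{D}^{2}$. Expand $\Co(V)$ using (\ref{V}) and sum over
$m+n\geq3$. \hfill$\square$

\bigskip

The second lemma is a Carleman estimate. Let $\omega_{0}\Subset\Omega$ be a ball. By
\cite[Lemma 1.1]{FI}, there is $\psi\in C^{2}(\overline\Omega)$ with $\psi>0$ in $\Omega$,
$\psi=0$ on $\partial\Omega$ and $\nabla\psi\neq0$ on $\overline\Omega\setminus\omega_{0}$.
In particular $c\delta\leq\psi\leq C\delta$. Both sides of the usual estimate are
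improved within a distance $1/\tau$ of the boundary. This gain will absorb the
kinetic boundary layer.

\begin{lem}\label{carleman}
There are $\beta\geq1$ and $\gamma\in(0,\frac12]$ with the following property. Let
\[
W=\exp(\tau e^{\beta\psi}),\qquad Z=\tau^{3/2}+\tau^{2}e^{-\tau\psi}.
\]
If $C\leq\tau\leq c/\epsilon$, $\|B\|\leq\gamma\tau^{2}$ and $\|\Co(B)\|\leq\gamma\tau^{3}$,
then for all $w\in H^{2}\cap H_{0}^{1}(\Omega;\ell^{2})$,
\[
\|ZWw\|\leq C\|\min(1,\tau\psi)\,W(\Delta+V)w\|+C\tau^{3/2}\|Ww\|_{\omega_{0}}.
\]
All the constants may depend on $\omega_{0}$.
\end{lem}

The third lemma passes from the observed quantity $\av\phi$ to all the functions
$L^{k}\phi$ on a smaller set.

\begin{lem}\label{local}
There are a ball $\omega_{0}\Subset\omega$ and $b>0$, depending only on
$(\Omega,\omega,d,a)$, such that, if $C\leq\tau\leq c/\epsilon$ and $5\Lambda\leq\tau^{2}$, then
\[
\|L^{k}\phi\|_{\omega_{0}}\leq C\tau^{2k}\big(e^{\tau}\|\av\phi\|_{\omega}+e^{-b\tau}\|\phi\|\big)
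\qquad\text{for all }\phi\in E_{\Lambda},\ k\geq0.
\]
\end{lem}

\subsection{Proof of Proposition \ref{spectral}}

Take $\omega_{0}$ from Lemma \ref{local}, and then $\psi,\gamma,W,Z$ from Lemma
\ref{carleman}. We may assume $E_{\Lambda}\neq\{0\}$, so that $\Lambda\geq c$. Put
$\tau=K\sqrt\Lambda$. The constant $K$ is chosen so that $\gamma\tau^{2}\geq5\Lambda$ and
$\tau$ is as large as needed below. The number $\theta=\epsilon\tau\leq K\sqrt{c_{2}}$ is
made small by choosing $c_{2}$ last. We use (\ref{lift}) with
\[
r_{k}=\gamma\tau^{2}\min\Big(1,\frac{k+1}\tau\Big).
\]
Then $\|B\|\leq\gamma\tau^{2}$ and $\|\Co(B)\|\leq2\gamma^{2}\tau^{3}\leq\gamma\tau^{3}$. Since
$m!\geq\tau^{m}e^{-\tau}$ for all $m$, we also have
$r_{0}\cdots r_{k-1}\geq e^{-\tau}(\gamma\tau^{2})^{k}$.

We cut $\varrho$ off logarithmically between the scales $\epsilon$ and $1/\tau$. Let
$\chi_{0}:\mathbb{R}\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on
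$[\frac23,+\infty)$. Set $\chi=\chi_{0}(\ln(\tau\psi)/\ln\theta)$. Then
\[
\chi=1\ \text{ if }\tau\psi\geq\theta^{1/3},\qquad
\chi=0\ \text{ if }\psi\leq\epsilon\theta^{-1/3},\qquad
\psi|\nabla\chi|+\psi^{2}|\Delta\chi|\leq\frac C{|\ln\theta|}.
\]
We apply Lemma \ref{carleman} to $\chi\varrho$, which satisfies
\begin{equation}\label{cut}
(\Delta+V)(\chi\varrho)=\chi h_{1}+\chi h_{2}+2\nabla\chi\cdot\nabla\varrho+\varrho\Delta\chi .
\end{equation}
The functions $W$, $W_{1}=e^{-\tau\psi}W$ and $ZW$ are weights. Put $I=\|ZWU\|$, so that
$\tau^{3/2}\|WU\|\leq I$ and $\tau^{2}\|W_{1}U\|\leq I$.

First, (\ref{h}) gives $\|W\chi h_{1}\|\leq C\tau^{-1/2}I$.

Secondly, $\psi/\epsilon\geq\theta^{-1/3}$ on the support of $\chi$. There, for small $\theta$,
\[
\tau\psi\,e^{\tau\psi}e^{-c\delta/\epsilon}
=\theta\,\frac\psi\epsilon\,e^{(\theta\psi-c\delta)/\epsilon}\leq C\theta^{4/3}.
\]
So (\ref{h}) with the weight $W_{1}$ gives
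$\|\tau\psi W\chi h_{2}\|\leq C\theta^{4/3}\epsilon^{-1}\tau\|W_{1}U\|\leq C\theta^{1/3}I$.

Thirdly, $\epsilon\leq\psi\leq1/\tau$ on the support of $\nabla\chi$. By (\ref{rho}),
\[
\|\tau\psi W(2\nabla\chi\cdot\nabla\varrho+\varrho\Delta\chi)\|
\leq\frac{C\tau}{|\ln\theta|}\Big(\|W_{1}\nabla\varrho\|
+\Big\|\frac{W_{1}\varrho}{\delta+\epsilon}\Big\|\Big)\leq\frac C{|\ln\theta|}I.
\]

It remains to compare $\chi\varrho$ with $U$. Where $\chi\neq1$ we have
$\delta+\epsilon\leq C\theta^{1/3}/\tau$ and $ZW\leq C\tau^{2}W_{1}$. By (\ref{rho}) again,
\[
\|ZW(U-\chi\varrho)\|\leq\|ZW(U-\varrho)\|
+C\theta^{1/3}\tau\Big\|\frac{W_{1}\varrho}{\delta+\epsilon}\Big\|\leq C\theta^{1/3}I.
\]
This allows us to replace $\chi\varrho$ by $U$ on the left side of the Carleman
estimate and in its observation term. We arrive at
\[
I\leq C\big(\tau^{-1/2}+|\ln\theta|^{-1}\big)I+C\tau^{3/2}\|WU\|_{\omega_{0}}.
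\]
For $\tau$ large and $\theta$ small, this yields $\|WU\|\leq C\|WU\|_{\omega_{0}}$. As
$U_{0}=\phi$, there is a constant $C_{1}$ such that
\[
\|\phi\|\leq e^{C_{1}\tau}\sum_{k\geq0}(\gamma\tau^{2})^{-k}\|L^{k}\phi\|_{\omega_{0}}.
\]

The $k$-th term of the sum is at most $\sqrt2e^{-k}\|\phi\|$. So the indices
$k>C_{1}\tau+3$ contribute at most $\frac14\|\phi\|$ to the right side. For the other
indices we use Lemma \ref{local} with $A\tau$ in place of $\tau$, where $A\geq2$. We get
\[
\tfrac34\|\phi\|\leq A^{C_{2}\tau}\big(e^{A\tau}\|\av\phi\|_{\omega}+e^{-bA\tau}\|\phi\|\big),
\]
with $C_{2}$ independent of $A$. Fix $A$ such that $A^{C_{2}}e^{-bA}\leq\frac14$, and then
$c_{2}$ so small that $A\epsilon\tau\leq AK\sqrt{c_{2}}$ meets all the smallness
conditions. We conclude that $\|\phi\|\leq e^{C\tau}\|\av\phi\|_{\omega}$, as claimed.

\subsection{Proof of Lemma \ref{reduction}}

\noindent\emph{Step 1: proof of (\ref{rho}).} Let $N=\tau\|WU\|$. We have
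$\|WLU\|\leq\tau^{2}\|WU\|$. Apply (\ref{weighted}) and Lemma \ref{macro} to each
component of $WU$. This gives $w\in H_{0}^{1}(\Omega;\ell^{2})$ with
\begin{equation}\label{N}
\En(WU)+\|\nabla w\|+\tau\|w\|+\epsilon^{-1}\|WU-w\|\leq CN.
\end{equation}
Extend $w$ by zero, and extend $\ln W$ to $\mathbb{R}^{d}$ with the same Lipschitz
constant. Then $\av U=g_{1}+g_{2}$, where $g_{1}=w/W\in H^{1}(\mathbb{R}^{d};\ell^{2})$ and
$\|W\nabla g_{1}\|+\epsilon^{-1}\|Wg_{2}\|\leq CN$. If $\Theta\epsilon\tau\leq1$,
translation by $\epsilon y$ has norm at most $e^{|y|}$ on $L^{2}(W^{2}dx)$. Therefore
\begin{align*}
\|W\nabla G_{\epsilon}*g_{1}\|+\epsilon^{-1}\|W(G_{\epsilon}*g_{1}-g_{1})\|&\leq C\|W\nabla g_{1}\|,\\
\|W\nabla G_{\epsilon}*g_{2}\|+\epsilon^{-1}\|W(G_{\epsilon}*g_{2}-g_{2})\|&\leq C\epsilon^{-1}\|Wg_{2}\|.
\end{align*}
With (\ref{N}), this bounds the first and third terms of (\ref{rho}). It also gives
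$\|W\varrho-w\|\leq C\epsilon N$. The second term is then bounded by means of Hardy's
inequality $\|w/\delta\|\leq C\|\nabla w\|$.

\medskip

\noindent\emph{Step 2: the dispersion relation.} For $\xi\in\mathbb{C}^{d}$, consider
$S_{\xi}=S+iv\cdot\xi$ on $L^{2}(\Sp)$, whose norm we denote by $\|\cdot\|_{v}$. By
analytic perturbation theory \cite[Chapter VII]{K}, for small $\xi$ the spectrum of
$S_{\xi}$ in $\{|z|\leq\frac12\}$ is one simple eigenvalue $m(\xi)$, and both $m(\xi)$ and
$(m(\xi)-z)(S_{\xi}-z)^{-1}$ are holomorphic. The eigenfunction of average one is
$1-iv\cdot\xi+O(|\xi|^{2})$. Averaging the eigenvalue equation gives
$m(\xi)=\xi\cdot\xi/d+O(|\xi|^{3})$. By orthogonal invariance, $m(\xi)=m_{0}(\xi\cdot\xi)$
with $m_{0}$ holomorphic near $0$. We define $\nu$ as the local inverse of $m_{0}$, and set
\[
M(\xi,z)=\big(\xi\cdot\xi-\nu(z)\big)(S_{\xi}-z)^{-1}1\in L^{2}(\Sp).
\]
We claim that $M$ extends holomorphically to $\{|\im\xi|<c,\ |z|<c\}$, and that in this region
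\begin{equation}\label{symbol}
(S_{\xi}-z)M=\xi\cdot\xi-\nu(z),\qquad\|M\|_{v}+\|SM\|_{v}\leq C(1+|\xi|)^{3}.
\end{equation}

Fix a small $r>0$. For $|\xi|\leq2r$ and small $z$, the factor
$\xi\cdot\xi-\nu(z)=\nu(m(\xi))-\nu(z)$ is a holomorphic multiple of $m(\xi)-z$. It
cancels the pole of the resolvent, so $M$ is holomorphic and bounded there.

Now let $\xi$ be real with $|\xi|\geq r$, let $e=\xi/|\xi|$, and suppose $S_{\xi}g=h$. Then
$\|g^{\perp}\|_{v}^{2}\leq\|h\|_{v}\|g\|_{v}$. Moreover
\[
\av{(v\cdot e)g^{\perp}}+i|\xi|\av{(v\cdot e)^{2}g}=\av{(v\cdot e)h},
\]
whence $|\av g|\leq C(\|g^{\perp}\|_{v}+\|h\|_{v})$. So $\|g\|_{v}\leq C\|h\|_{v}$, and the
same is true for the adjoint $S_{-\xi}$. Thus $S_{\xi}^{-1}$ is uniformly bounded. By a
Neumann series, so is $(S_{\xi}-z)^{-1}$ for $|\re\xi|\geq r$, $|\im\xi|<c$, $|z|<c$. This
gives the extension and the bound on $M$. The identity in (\ref{symbol}) persists
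because $S$ is closed, and it gives the bound on $SM$.

For $\alpha$ in the range of $a$ and small $z$, define
\[
\mathcal{K}(y;\alpha,z)=\frac\alpha{(2\pi)^{d}}\int_{\mathbb{R}^{d}}
e^{iy\cdot\xi-\xi\cdot\xi}\,M(\xi/\alpha,z/\alpha)\,d\xi .
\]
This is a smooth function of $y$ with values in $D(S)$, holomorphic in $z$. By (\ref{symbol}),
\begin{equation}\label{kernel}
(v\cdot\nabla_{y}+\alpha S-z)\mathcal{K}=-\big(\Delta+\alpha^{2}\nu(z/\alpha)\big)G.
\end{equation}
Move the contour to $\im\xi=cy/|y|$ and use Cauchy's estimates in $z$. The
coefficients of $\mathcal{K}=\sum_{n\geq0}\mathcal{K}_{n}(y;\alpha)z^{n}$ are seen to satisfy
\begin{equation}\label{decay}
\|\mathcal{K}_{n}(y;\alpha)\|_{v}+\|S\mathcal{K}_{n}(y;\alpha)\|_{v}\leq C^{n+1}e^{-c|y|}.
\end{equation}

\medskip

\noindent\emph{Step 3: the equation for $\varrho$.} We have
$U=\sum_{\lambda_{j}\leq\Lambda}\phi_{j}b_{j}$ with $b_{j}\in\ell^{2}$ and
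$Bb_{j}=\lambda_{j}b_{j}$. Fix $x\in\Omega$. Apply (\ref{weak}) to $\phi_{j}$ with the test function
\[
x'\longmapsto\epsilon^{-d}\mathcal{K}\Big(\frac{x-x'}\epsilon;a(x),\epsilon^{2}\lambda_{j}\Big),
\]
and use (\ref{kernel}). Multiplying by $b_{j}$ and summing over $j$ replaces
$\lambda_{j}$ by $B$ in all power series. We obtain $(\Delta+V)\varrho=h_{1}+h_{2}$, where
\begin{align*}
h_{1}(x)&=\frac1{\epsilon^{d+2}}\int_{\Omega\times\Sp}\big(a(x')-a(x)\big)\,
(S\mathcal{K})\Big(\frac{x-x'}\epsilon;a(x),\epsilon^{2}B\Big)U^{\perp}(x',v),\\
h_{2}(x)&=\frac1{\epsilon^{d+1}}\int_{\Gamma_{+}}
\mathcal{K}\Big(\frac{x-x'}\epsilon;a(x),\epsilon^{2}B\Big)U(x',v)\;v\cdot\vec n .
\end{align*}
In $h_{1}$ we used $\av{S\mathcal{K}}=0$. We have $|a(x')-a(x)|\leq C|x-x'|$ and
$W(x)\leq e^{\Theta\tau|x-x'|}W(x')$, and $\delta(x)\leq|x-x'|$ when $x'\in\partial\Omega$.
For small $\epsilon\tau$, (\ref{decay}) therefore gives, with a smaller $c$,
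\begin{align*}
|Wh_{1}|(x)&\leq\frac C\epsilon\int_{\Omega}\epsilon^{-d}e^{-c|x-x'|/\epsilon}\,\|WU^{\perp}(x')\|_{v}\,dx',\\
|We^{c\delta/\epsilon}h_{2}|(x)&\leq\frac C\epsilon\int_{\partial\Omega}\epsilon^{-d}e^{-c|x-x'|/\epsilon}\,
\|(v\cdot\vec n)_{+}^{1/2}WU(x')\|_{v}\,dx'.
\end{align*}
By Schur's test, the kernel $\epsilon^{-d}e^{-c|x-x'|/\epsilon}$ has norm at most $C$ on
$L^{2}(\Omega)$, and at most $C\epsilon^{-1/2}$ from $L^{2}(\partial\Omega)$ to $L^{2}(\Omega)$.
So the left side of (\ref{h}) is at most $C\En(WU)$, and (\ref{N}) ends the proof.

\subsection{Proof of Lemma \ref{carleman}}

We begin with the classical commutator identity, written for an operator-valued
potential. Let $\varphi\in C^{2}(\overline\Omega)$ and $q\in C^{1}(\overline\Omega)$ be real,
and let $p=q-\Delta\varphi$. Write $V=V_{1}+iV_{2}$ with $V_{1},V_{2}$ self-adjoint. For
$Y=e^{\tau\varphi}w$, put
\[
\mathcal{S}Y=-\Delta Y-\tau^{2}|\nabla\varphi|^{2}Y-V_{1}Y,\qquad
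\mathcal{A}Y=2\tau\nabla\varphi\cdot\nabla Y+\tau qY-iV_{2}Y.
\]
Then $\mathcal{S}Y+\mathcal{A}Y=\tau pY-e^{\tau\varphi}(\Delta+V)w$, and hence
\begin{equation}\label{square}
\|\mathcal{A}Y\|^{2}+2\re(\mathcal{S}Y,\mathcal{A}Y)\leq\|\tau pY-e^{\tau\varphi}(\Delta+V)w\|^{2}.
\end{equation}
Integrating by parts with $Y=0$ on $\partial\Omega$, we find
\begin{equation}\label{identity}
\begin{split}
\re(\mathcal{S}Y,\mathcal{A}Y)={}&\tau\int_{\Omega}\big(2\nabla^{2}\varphi(\nabla Y,\nabla Y)+p|\nabla Y|^{2}\big)\\
&+\tau^{3}\int_{\Omega}\big(2\nabla^{2}\varphi(\nabla\varphi,\nabla\varphi)-p|\nabla\varphi|^{2}\big)|Y|^{2}\\
&-\tau\int_{\partial\Omega}\partial_{n}\varphi\,|\partial_{n}Y|^{2}+\tfrac14(\Co(V)Y,Y)+\mathcal{R}.
\end{split}
\end{equation}
The term $\frac14(\Co(V)Y,Y)$ is $\re(V_{1}Y,iV_{2}Y)$, and
\[
\mathcal{R}=\tau\re(\nabla Y,Y\nabla q)-\re\big(\nabla Y,i(\nabla V_{2})Y\big)
+\tau\big((\nabla\varphi\cdot\nabla V_{1}-pV_{1})Y,Y\big).
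\]
By Corollary \ref{comm}, with $C$ depending on $\varphi$ and $q$,
\begin{equation}\label{R}
|\mathcal{R}|\leq C\big(\tau^{-1}+\tau^{-2}\|B\|\big)\big(\tau\|\nabla Y\|^{2}+\tau^{3}\|Y\|^{2}\big).
\end{equation}

Now take $\varphi=e^{\beta\psi}$ and let $H=\|\nabla^{2}\psi\|_{\infty}$. Since $\Delta\varphi$ is
continuous, we can choose $q\in C^{1}(\overline\Omega)$ with
$(2H+1)\beta\varphi\leq p\leq(2H+2)\beta\varphi$. The first integrand in (\ref{identity})
is then at least $\beta\varphi|\nabla Y|^{2}$. The coefficient of $|Y|^{2}$ in the second one is
at least $\beta\varphi|\nabla\varphi|^{2}(2\beta|\nabla\psi|^{2}-4H-2)$. We fix $\beta$ so that
this is positive on $\overline\Omega\setminus\omega_{0}$. The boundary term is nonnegative
because $\partial_{n}\psi\leq0$. Corollary \ref{comm} with $D=\gamma\tau^{3}$ gives
$\|\Co(V)\|\leq C\gamma\tau^{3}$. For $\gamma$ small and $\tau$ large, we deduce
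\[
\|\mathcal{A}Y\|+\tau^{3/2}\|Y\|\leq C\|W(\Delta+V)w\|+C\tau^{3/2}\|Y\|_{\omega_{0}}.
\]

The gain near the boundary comes from $\mathcal{A}Y$. Indeed,
\[
\re(\mathcal{A}Y,e^{-2\tau\psi}Y)=\int_{\Omega}\big(2\tau^{2}\beta\varphi|\nabla\psi|^{2}+\tau p\big)e^{-2\tau\psi}|Y|^{2},
\]
so that $\tau^{2}\|e^{-\tau\psi}Y\|\leq C\|\mathcal{A}Y\|+C\tau^{2}\|e^{-\tau\psi}Y\|_{\omega_{0}}$.
As $\psi\geq c$ on $\omega_{0}$, we have proved
\begin{equation}\label{carl0}
\|ZWw\|\leq C\|W(\Delta+V)w\|+C\tau^{3/2}\|Ww\|_{\omega_{0}}.
\end{equation}

It remains to insert the factor $\min(1,\tau\psi)$. Split $(\Delta+V)w=g_{1}+g_{2}$, where
$g_{2}$ is the restriction to $\{\tau\psi<1\}$. Let $\kappa=1+\|\nabla\varphi\|_{\infty}^{2}$, and let
$w_{2}\in H^{2}\cap H_{0}^{1}(\Omega;\ell^{2})$ solve $\Delta w_{2}-\kappa\tau^{2}w_{2}=g_{2}$. Taking the
scalar product with $W^{2}w_{2}$ and using Hardy's inequality, we get
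\[
\|\nabla(Ww_{2})\|^{2}+\tau^{2}\|Ww_{2}\|^{2}\leq\|\psi Wg_{2}\|\,\|Ww_{2}/\psi\|
\leq C\|\psi Wg_{2}\|\,\|\nabla(Ww_{2})\|.
\]
Hence $\|ZWw_{2}\|\leq2\tau^{2}\|Ww_{2}\|\leq C\|\tau\psi Wg_{2}\|$. Since
$(\Delta+V)(w-w_{2})=g_{1}-(\kappa\tau^{2}+V)w_{2}$, the lemma follows from (\ref{carl0})
applied to $w-w_{2}$.

\subsection{Proof of Lemma \ref{local}}

This time the positivity in (\ref{identity}) comes from $\Co(V)$. Let $K$ be a large
constant and let $N=\tau/K\geq2$. Until $K$ is fixed, the constants do not depend on
it. We use (\ref{lift}) with
\[
r_{k}^{2}=\frac{\tau^{4}}3\big(1+2^{-k}+e^{-k/N}\big),\qquad\text{and we set}\qquad
D_{k}=\frac{\tau^{4}}3\big(2^{-k}+(e^{1/N}-1)e^{-k/N}\big).
\]
Since $r_{k}\geq\tau^{2}/\sqrt3\geq e\Lambda$, we have $\|U_{k}\|\leq\sqrt2e^{-k}\|\phi\|$. The
diagonal entries of $\Co(B)$ are $D_{k}$ for $k\geq1$ and $-\tau^{4}$ for $k=0$. Moreover
$\tau^{4}/3\leq D_{0}\leq\tau^{4}$, $\frac12\leq D_{k+1}/D_{k}\leq1$, and $D_{k}\geq K\tau^{3}/(3e)$ for
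$k\leq N$. For small $\epsilon\tau$, Corollary \ref{comm} thus gives
\begin{equation}\label{positive}
(\Co(V)Y,Y)\geq c(DY,Y)-C\tau^{4}\|Y_{0}\|^{2}
\geq cK\tau^{3}\sum_{k\leq N}\|Y_{k}\|^{2}-C\tau^{4}\|Y_{0}\|^{2}
\end{equation}
for all $Y\in L^{2}(\Omega;\ell^{2})$.

Choose $x_{0}$ and $R$ with $\{|x-x_{0}|\leq3R\}\subset\omega$. Let $0\leq\chi\leq1$ be smooth,
supported in $\{|x-x_{0}|<2R\}$ and equal to $1$ on $\{|x-x_{0}|\leq R\}$. Take
\[
\varphi=-|x-x_{0}|^{2},\qquad q=\Delta\varphi,\qquad W=e^{\tau\varphi},\qquad Y=W\chi\varrho .
\]
We have $\delta\geq R$ on the support of $\chi$, and $\epsilon^{-1}e^{-cR/\epsilon}\leq C$. So
(\ref{rho}), (\ref{h}) and the formula (\ref{cut}) give
\[
\|W(\Delta+V)(\chi\varrho)\|+\|\nabla Y\|+\tau\|Y\|\leq C\tau\|WU\|.
\]
By (\ref{square}), (\ref{identity}) and (\ref{R}), it follows that
$(\Co(V)Y,Y)\leq C\tau^{3}\|WU\|^{2}$. We use (\ref{positive}) for $k\leq N$, and
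$\|Y_{k}\|\leq\|U_{k}\|$ for $k>N$. This yields
\[
\|Y\|\leq CK^{-1/2}\|WU\|+C\tau^{1/2}\|Y_{0}\|+Ce^{-\tau/K}\|\phi\|.
\]
On the other hand, (\ref{rho}) and the decay of $G$ give
\[
\|WU\|\leq\|Y\|+C\epsilon\tau\|WU\|+Ce^{-\tau R^{2}}\|\phi\|,\qquad
\|Y_{0}\|\leq\|\av\phi\|_{\omega}+Ce^{-R/\epsilon}\|\phi\|.
\]
Fix $K$ large, take $\epsilon\tau$ small, and recall that $1/\epsilon\geq\tau$. For some
$b\in(0,\frac12)$ with $b\leq R^{2}$, we obtain
\[
\|WU\|\leq C\tau^{1/2}\|\av\phi\|_{\omega}+Ce^{-2b\tau}\|\phi\|.
\]
On $\omega_{0}=\{|x-x_{0}|^{2}<b\}$ one has $W\geq e^{-b\tau}$. Since
$r_{0}\cdots r_{k-1}\leq\tau^{2k}$, the lemma is proved.

\section{Proof of Theorem \ref{sharp}}

The data built below can be taken real, because $L$ commutes with complex conjugation.

\medskip

\noindent$i)$ Take a nonzero $f_{0}\in C_{0}^{\infty}(\Omega)$, $f_{0}\geq0$, whose support is
at distance $\delta_{0}>0$ from $\omega$. For $\kappa>0$, let
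$W=\exp(\kappa\operatorname{dist}(x,\operatorname{supp}f_{0}))$. The two relations in
(\ref{weighted}) and the accretivity of $L$ give
$-\re(WLu,Wu)\leq C\min(\kappa/\epsilon,\kappa^{2})\|Wu\|^{2}$. By Gronwall's lemma,
\[
\|f(T)\|_{\omega}\leq\exp\big(CT\min(\kappa/\epsilon,\kappa^{2})-\kappa\delta_{0}\big)\|f_{0}\|.
\]
Choose $\kappa=\delta_{0}/(2CT)$ for the first claim. Let $\kappa\to+\infty$ for the second one.

\medskip

\noindent$ii)$ By (\ref{aniso}),
$|[\phi,\rho_{0}]|\leq C\epsilon^{-1}|P\rho_{0}|_{-1}\|\phi^{\perp}\|$ for all $\phi\in E$. The Riesz
theorem in the space $\{\phi^{\perp};\ \phi\in E\}$ provides $g$ such that
\[
\av g=0,\qquad\|g\|\leq C\epsilon^{-1}|P\rho_{0}|_{-1},\qquad
(\phi,g)=-[\phi,\rho_{0}]\quad\text{for all }\phi\in E.
\]
Set $f_{0}=\rho_{0}+Jg$. Then $\av{f_{0}}=\rho_{0}$ and $Pf_{0}=0$. By Proposition \ref{slow}
$iv)$, $\epsilon\|f_{0}\|\leq C\|\rho_{0}\|_{H^{-1}}+C\epsilon\|\rho_{0}\|$. This is the first
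claim. The second one then follows from Proposition \ref{slow} $iii)$.

\medskip

\noindent$iii)$ Let $\mu$ be the $N$-th Dirichlet eigenvalue. On the span of the first
$N$ Dirichlet eigenfunctions we have $\M=1$ and $\F\leq\mu$. The bound (\ref{low}) only
requires $\epsilon\M\sqrt\F$ to be small. It shows that $P_{K_{1}\mu}$ is injective on this
span, so that $\lambda_{N}$ exists and $\lambda_{N}\leq K_{1}\mu$. For $\phi\in E_{\lambda_{N}}$ and
small $\epsilon^{2}\mu$, (\ref{h1}) gives $\|\phi^{\perp}\|\leq\|\phi-w\|\leq\frac12\|\phi\|$ and
$\|\nabla w\|^{2}\leq C\lambda_{N}\|w\|^{2}$. The linear map $\phi\mapsto w$ is injective, so
$\mu\leq C\lambda_{N}$ by the min-max principle. Take $f_{0}=\phi_{N}$. Then $\M\leq2$, and
$c\lambda_{N}\leq\F\leq C\lambda_{N}$ by Proposition \ref{slow} $iv)$. Finally
$f(T)=e^{-T\lambda_{N}}f_{0}$.

\section*{Appendix}

We justify the properties of $L$ stated at the beginning of Section 3. When $S$ is
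bounded, $L$ is a bounded perturbation of the free transport operator. In that
case it is classical (see \cite{B}, \cite{DL}) that $L$ is m-accretive, that
$L^{*}=JLJ$, and that
\[
\re(Lu,u)=\frac1{2\epsilon}\|u\|_{+}^{2}+\frac1{\epsilon^{2}}(aSu,u).
\]
For completeness, we deduce the Fokker-Planck case by the usual approximation
and renormalization arguments.

\subsection*{Existence}

Let $L_{m}$ be the operator associated with $\min(S,m)$, $m\geq1$, and let
$u_{m}=(L_{m}+1)^{-1}g$ for $g\in\Hi$. The identity above bounds $\|u_{m}\|$, $\|u_{m}\|_{+}$
and $\|\min(S,m)^{1/2}u_{m}\|$. Any weak limit $u$ thus belongs to $D(L)$, solves
$(L+1)u=g$, and satisfies $\re(g,u)\geq\|u\|^{2}+c\En(u)^{2}$. We show below that $L+1$
is injective. Every element of $D(L)$ is then such a limit, so (\ref{energy}) holds and
$L$ is m-accretive. Moreover $J(L+1)^{-1}$ is self-adjoint, as the weak limit of
$J(L_{m}+1)^{-1}$. This means that $L^{*}=JLJ$.

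\subsection*{Uniqueness}

Let $u\in D(L)$ be real with $(L+1)u=0$, and extend it by zero. Outside
$\overline{\Gamma_{+}}$ we have $v\cdot\nabla u=g$, where
$g=-\epsilon u-\epsilon^{-1}aSu\in L^{2}(\mathbb{R}^{d};H^{-1}(\Sp))$. Let $\Phi\in C^{2}(\mathbb{R})$
have a bounded second derivative, with $\Phi(0)=\Phi'(0)=0$. Mollification in $x$ gives
\[
-\int\Phi(u)\,v\cdot\nabla\zeta=\int g\,\Phi'(u)\zeta
\]
for every Lipschitz function $\zeta$ whose support is compact and does not meet
$\overline{\Gamma_{+}}$. The right side is a duality pairing in $v$. Extend $\vec n$ near
$\partial\Omega$ as the normal at the closest boundary point. For small $h$, put
$\chi_{h}=\min(1,\delta/h)$ and $\Omega_{h}=\{x\in\Omega;\ \delta<h\}$.

Take first $\Phi(s)=s^{2}$ and $\zeta=(1-\chi_{h})((v\cdot\vec n)_{-}-\eta)_{+}$. Letting
$\eta\to0$, we get
\[
\frac1h\int_{\Omega_{h}\times\Sp}(v\cdot\vec n)_{-}^{2}u^{2}
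\leq C_{\epsilon}\|u\|_{L^{2}(\Omega_{h};H^{1}(\Sp))}^{2}\longrightarrow0\qquad\text{as }h\to0.
\]
Take next $\Phi(s)=\sqrt{1+s^{2}}-1$ and $\zeta=(\chi_{h}-\eta)_{+}1_{\Omega}$, and let $\eta\to0$.
Since $\Phi$ is convex and $0\leq\Phi(s)\leq|s|$,
\[
\epsilon\int_{\Omega\times\Sp}\chi_{h}\,u\,\Phi'(u)\leq\frac1h\int_{\Omega_{h}\times\Sp}(v\cdot\vec n)_{-}|u|.
\]
The right side tends to $0$ with $h$ by the Cauchy-Schwarz inequality. Hence $u=0$.

\end{document}
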